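\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\FF}{\mathcal F}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tp}{\mathsf T}

\title[Twin rows and Petrescu's Hadamard subfactors]{Twin rows and the subfactors
associated to \\ Petrescu's Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

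\begin{abstract}
Let $H$ be a complex Hadamard matrix of order $q>4$. We prove that its
spin model subfactor has Temperley--Lieb standard invariant as soon as a
single pair of rows becomes proportional, outside two columns, modulo a
prime not dividing $q$. For Petrescu's one-parameter family of order
seven this determines the standard invariant at every phase, except
possibly at the algebraic phases whose minimal polynomial has all
coefficients but the middle one divisible by six. In particular both
principal graphs are $A_\infty$ at every root of unity. Among roots of
unity, the theorem of Bisch and Nicoara covered those of order dividing
$2\cdot3^r$. The proof exhibits an operator which fixes the $n$th relative
commutant and has, after reduction, at most $4^n$ nonzero eigenvalues.

The criterion also applies to families of Hadamard matrices of orders
$13$, $16$ and $17$, and to a sixth-root matrix of order $19$.
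\end{abstract}
\maketitle

\section{Introduction}
By a Hadamard matrix of order $q$ we mean a complex $q\times q$ matrix
$H$ with unimodular entries and pairwise orthogonal rows. Such matrices
describe the orthogonal pairs of maximal abelian subalgebras of $M_q(\C)$
studied by Popa \cite{P83}. Continuous families are easy to produce in
composite orders and rare in prime orders. Petrescu \cite{Pet97} found
the first ones, in orders $7$, $13$, $19$ and $31$, and Sz\"oll\H{o}si
\cite{Sz26} has recently added order $17$.

The two subalgebras form a spin model commuting square, and the basic
construction turns this square into an irreducible hyperfinite subfactor
$N\subset M$ of index $q$ \cite{JS97,N10}. With
$N\subset M=M_0\subset M_1\subset\cdots$ its Jones tower, put
\[
P_n=N'\cap M_{n-1}\quad(n\geq1),\qquad P_0=\C .
\]
These algebras and their duals $M'\cap M_n$ make up the standard
invariant. The Jones projections generate a copy of the Temperley--Lieb
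algebra $\TL_n(\sqrt q)$ in $P_n$, whose dimension for $q\geq4$ is the
Catalan number $\Cat_n$. We say that the standard invariant is
$\TL(\sqrt q)$ when nothing else is present, in either shading. Both
principal graphs are then $A_\infty$.

Subfactors with this invariant exist at every index above four
\cite{P93}. Hyperfinite ones are harder to find. Recent constructions
appear in \cite{BC25,K26,N26,NP26}, and Kitamura's reaches integer
indices from six on. A different problem is to recognize the invariant
of a given Hadamard matrix. Here the breakthrough is due to Bisch and
Nicoara \cite{BN26a,BN26b}, who had the idea of reducing the flatness
equations modulo a prime. They proved that Petrescu's matrix $P_7=H(1)$
has standard invariant $\TL(\sqrt7)$ \cite[Theorem~1.1]{BN26a}. For the
family $H(z)$, $z\in\T$, recalled in \eqref{eq:family}, they obtained the
same conclusion when $z$ is transcendental, and when $z$ is algebraic
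with residue $\pm1$ at a prime above three
\cite[Theorems~6.1 and~7.1]{BN26a}. The second condition holds for a root
of unity only if its order divides $2\cdot3^r$ for some $r$. It fails,
for instance, at $z=i$ and at $z=e^{2\pi i/5}$.

Our main result removes the condition on the residue and admits the prime
two as well. Minimal polynomials are normalized to have coprime integer
coefficients.

\begin{theorem}\label{thm:main}
Let $N\subset M$ be the subfactor associated to Petrescu's matrix $H(z)$,
$z\in\T$. Suppose that $z$ is transcendental, or that its minimal
polynomial $m_0+m_1t+\cdots+m_dt^d$ has a coefficient $m_j$ with
$2j\neq d$ and $6\nmid m_j$. Then
\[
P_n=\TL_n(\sqrt7)\qquad(n\geq0),
\]
and both principal graphs are $A_\infty$. This applies in particular to
every root of unity $z$.
\end{theorem}

The theorem contains the three results just quoted. It does not settle
the whole family: the phases it omits, such as the roots of $6t^2-t+6$,
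remain undecided.

Theorem~\ref{thm:main} follows from a criterion valid in every order. Let
$R_H\subset\C$ be the ring generated by the entries of $H$ and their
conjugates. A \emph{reduction} of $H$ is its image $h$ under a ring
homomorphism from $R_H$ to a field $k$ in which $q\neq0$. Call two
distinct rows $a,b$ of $h$ \emph{twins} if the quotient $h_{ay}/h_{by}$
is constant for $y$ outside some set of two columns.

\begin{theorem}\label{thm:twins}
Let $H$ be a Hadamard matrix of order $q>4$. If some reduction of $H$ has
a pair of twin rows, then the associated subfactor has standard invariant
$\TL(\sqrt q)$.
\end{theorem}

The criterion of \cite[Theorem~8.1(4)]{BN26a} asks that the entire matrix
reduce to $J-2I$ in odd characteristic, where $J$ is the all-ones matrix.
In that situation any two rows are twins. Theorem~\ref{thm:twins} needs
one pair and allows characteristic two. None of its numerical hypotheses
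can be relaxed (Remark~\ref{rem:sharp}).

The proof differs from that of \cite{BN26a}, which bounds annular
multiplicities by means of the rotation and its trace. We bound $\dim P_n$
directly. In Section~\ref{sec:coordinates} we describe $P_n$ as the joint
fixed space of certain projections $E_n(x,x)$ on $(\C^q)^{\otimes n}$,
taken from a magic unitary $(E_n(x,y))$. When rows $1,2$ are twins with
exceptional columns $1,2$, we consider
\begin{equation}\label{eq:theta}
\Theta_n=\bigl(E_n(3,3)-E_n(4,3)\bigr)\bigl(E_n(1,1)-E_n(2,1)\bigr).
\end{equation}
This operator is the identity on $P_n$. In Section~\ref{sec:spectrum} we
show that its reduction is block triangular in the first tensor factor.
At most four diagonal blocks are nonzero, and each has the spectrum of an
operator of the same kind in degree $n-1$. So there are at most $4^n$
nonzero eigenvalues, and $\dim P_n\leq4^n$. The principal graph then has
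norm at most two, and we finish in Section~\ref{sec:invariant} as in
\cite[Section~5]{BN26a}.

Growth bounds of this kind were previously obtained for commuting squares
whose graphs contain long unbranched paths; see
\cite[Section~8]{BN26a} and \cite[Theorem~6.3]{NP26}. The graph of a spin
model is a star, and the twin rows take the place of such a path. The
triangularization by product vectors is in the spirit of Baxter's
propagation of a pair through a vertex \cite[Chapter~9]{Bax82}, although
no Yang--Baxter equation is involved.

Section~\ref{sec:parameters} lists some classes of algebraic phases
covered by Theorem~\ref{thm:main}. In Section~\ref{sec:extensions} we
apply Theorem~\ref{thm:twins} to Petrescu's array in orders $13$ and
$16$, to Sz\"oll\H{o}si's two families of order $17$, and to his
sixth-root matrix of order $19$. We know of no earlier computation of the
standard invariant for these matrices.

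Eigenvalues are counted with algebraic multiplicity, over an algebraic
closure. We write $\one$ for the all-ones vector and
$\langle\phi,\psi\rangle=\sum_a\phi_a\psi_a$ for the bilinear pairing. We
use freely that a homomorphism from a commutative ring to an
algebraically closed field extends to any integral extension of the ring.

\medskip
\noindent\textbf{AI Statement.}
This paper was written by an AI system. No step depends on a machine
computation carried out for it.

\section{Petrescu's family and its reductions}\label{sec:matrix}

\subsection{Reduction at the primes above two and three}
Let $w=e^{\pi i/3}$. As in \cite[Eq.~(6.1)]{BN26a}, Petrescu's family is
\begin{equation}\label{eq:family}
H(z)=\begin{pmatrix}
1&1&1&1&1&1&1\\
1&zw&zw^4&w^5&-1&-1&w\\
1&zw^4&zw&-1&w^5&-1&w\\
1&w^5&-1&z^{-1}w&z^{-1}w^4&w&-1\\
1&-1&w^5&z^{-1}w^4&z^{-1}w&w&-1\\
1&-1&-1&w&w&w^4&w^5\\
1&w&w&-1&-1&w^5&w^4
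\end{pmatrix},\qquad z\in\T,
\end{equation}
so that $R_{H(z)}=\Z[w,z,z^{-1}]$.

\begin{lemma}\label{lem:petrescu}
If $z$ satisfies the hypothesis of Theorem~\ref{thm:main}, then $H(z)$
has a reduction of characteristic two or three. In any such reduction the
second and third rows are twins.
\end{lemma}
\begin{proof}
Suppose first that $z$ is algebraic, with minimal polynomial $m$. Gauss's
lemma gives $\Z[z,z^{-1}]\cong\Z[t,t^{-1}]/(m)$. Since $z^{-1}=\bar z$ is
also a root of $m$, we have $m_{d-j}=\pm m_j$. Choose $j\neq d/2$ and
$p\in\{2,3\}$ with $p\nmid m_j$. Modulo $p$ the polynomial $m$ has at
least two nonzero terms, hence a nonzero root $\tau\in\overline\F_p$. The
assignment $z\mapsto\tau$ defines a homomorphism
$\Z[z,z^{-1}]\to\overline\F_p$. For transcendental $z$ take $p=3$ and
$\tau=1$. In both cases the homomorphism extends to the integral
extension $\Z[w,z,z^{-1}]$, and $7\neq0$ in $\overline\F_p$.

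The entrywise quotient of the second row of \eqref{eq:family} by the
third is
\[
(1,\,-1,\,-1,\,w^2,\,w^4,\,1,\,1).
\]
In characteristic two the entries $-1$ become $1$. In characteristic
three the cube roots of unity $w^2,w^4$ become $1$. Either way, five
entries equal $1$.
\end{proof}

\subsection{A normal form for twin rows}
Let $h$ be a reduction of a Hadamard matrix of order $q>4$. The conjugate
of an entry maps to the inverse of its image. The orthogonality relations
therefore become
\begin{equation}\label{eq:typeII}
\sum_y\frac{h_{ay}}{h_{by}}=q\,\delta_{ab},\qquad
\sum_a\frac{h_{ax}}{h_{ay}}=q\,\delta_{xy}.
\end{equation}
That is, $h$ is a type~II matrix over $k$ in the sense of \cite{JMN98}.
In particular it is invertible. The relations \eqref{eq:typeII} and the
property of being twins survive multiplication of rows and columns by
nonzero scalars. For a matrix $K$ with nonzero entries, $\check K$
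denotes the matrix of the inverses of its entries.

\begin{lemma}\label{lem:normal}
Suppose that rows $1,2$ of $h$ are proportional outside columns $1,2$.
After rescaling rows and columns,
\begin{equation}\label{eq:normal}
h=\begin{pmatrix}B&J\\J&K\end{pmatrix},\qquad
B=\begin{pmatrix}\lambda&\mu\\ \mu&\lambda\end{pmatrix},\qquad
\frac\lambda\mu+\frac\mu\lambda=2-q,
\end{equation}
where the blocks $J$ consist of ones. Each of $K$ and $\check K$ has
constant row sums and constant column sums.
\end{lemma}
\begin{proof}
Rescale row $2$ and then the columns $y\geq3$ so that $h_{1y}=h_{2y}=1$
for $y\geq3$. The differences $d_y=h_{1y}-h_{2y}$, $y=1,2$, are not both
zero, because $h$ is invertible. For $a\geq3$, subtracting the relations
\eqref{eq:typeII} between row $a$ and rows $1,2$ gives
\[
d_1/h_{a1}+d_2/h_{a2}=0 .
\]
Thus $d_1d_2\neq0$, and $h_{a1}/h_{a2}$ does not depend on $a\geq3$.
Rescaling column $2$ and then the rows $a\geq3$ produces the block form in
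\eqref{eq:normal}, for some $2\times2$ matrix $B$.

For $i\leq2$ and $a\geq3$, the relation $\sum_yh_{iy}/h_{ay}=0$ says that
the sum of row $i$ of $B$ and the sum of row $a$ of $\check K$ are
opposite. So $B$ has constant row sums $\beta$, and $\check K$ has
constant row sums $-\beta$. In the same way their column sums are
$\beta'$ and $-\beta'$. Adding all entries of $B$, and then all entries
of $\check K$, gives $2\beta=2\beta'$ and $(q-2)\beta=(q-2)\beta'$. As
$q\neq0$ in $k$, we get $\beta=\beta'$, and $B$ has the stated form. The
relations $\sum_yh_{ay}/h_{iy}=0$ and their column versions show that $K$
has constant row and column sums. The last equation in \eqref{eq:normal}
is the relation between rows $1$ and $2$.
\end{proof}

\section{Projection coordinates for the relative commutants}
\label{sec:coordinates}

\subsection{The magic unitary}
Let $h$ be a $q\times q$ matrix satisfying \eqref{eq:typeII} over a field
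$k$ with $q\neq0$, and put $V=k^q$. The case $k=\C$, $h=H$ is included.
For column indices $x,y$ define an operator $E(x,y)$ on $V$ by
\begin{equation}\label{eq:E}
E(x,y)_{ab}=\frac1q\,\frac{h_{ay}h_{bx}}{h_{ax}h_{by}} .
\end{equation}
These operators do not change when rows or columns of $h$ are rescaled.
By \eqref{eq:typeII},
\begin{equation}\label{eq:ones}
E(x,y)\one=\delta_{xy}\one,\qquad
\langle\one,E(x,y)\phi\rangle=\delta_{xy}\langle\one,\phi\rangle .
\end{equation}
On $V^{\otimes n}$ set
\begin{equation}\label{eq:En}
E_0(x,y)=\delta_{xy},\qquad
E_n(x,y)=\sum_{x'}E(x,x')\otimes E_{n-1}(x',y).
\end{equation}

For $h=H$, the operator $E(x,y)$ is the orthogonal projection onto the
entrywise quotient of column $y$ by column $x$. These projections form
the magic unitary which Banica and Nicoara attach to the transpose of $H$
\cite{BaN07}. For fixed $x$ they are mutually orthogonal and add up to
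$I$. By induction from \eqref{eq:En}, the $E_n(x,y)$ with $x$ fixed are
also mutually orthogonal projections adding up to $I$.

\subsection{The flatness condition}
We rely on the following description of the relative commutants
\cite[Proposition~3.2]{BN26a}, which rests on \cite[Section~2.11]{J21}
and \cite[Section~2]{N10}. Put
\[
S(a,b,c,d)=\sum_yH_{ay}\overline{H_{by}}\,\overline{H_{cy}}H_{dy},\qquad
T_n(\mathbf a,\mathbf b)=q^{-n-1}\prod_{j=1}^nS(a_j,b_j,a_{j+1},b_{j+1}),
\]
with $j$ read modulo $n$. Then for $n\geq1$
\begin{equation}\label{eq:flat}
P_n\cong\FF_n:=\ker(I-T_n)\subset(\C^q)^{\otimes n}.
\end{equation}
Since $T_1=J/q$, we have $\FF_1=\C\one$.

\begin{lemma}\label{lem:flat}
A vector $f$ lies in $\FF_n$ if and only if $E_n(x,y)f=\delta_{xy}f$ for
all $x,y$.
\end{lemma}
\begin{proof}
With $y_0=y_n$, formulas \eqref{eq:E} and \eqref{eq:En} give
\[
\frac1q\sum_xE_n(x,x)_{\mathbf a\mathbf b}
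=q^{-n-1}\sum_{y_1,\dots,y_n}\ \prod_{j=1}^n
\frac{H_{a_jy_j}H_{b_jy_{j-1}}}{H_{a_jy_{j-1}}H_{b_jy_j}} .
\]
The factors containing $y_j$ sum to $S(a_j,b_j,a_{j+1},b_{j+1})$. So
$T_n$ is the average of the $q$ orthogonal projections $E_n(x,x)$. A
vector is fixed by this average exactly when it is fixed by each of them.
It is then annihilated by $E_n(x,y)$ for $y\neq x$.
\end{proof}

\section{The nonzero spectrum of the transfer operators}\label{sec:spectrum}
In this section $h$ is a matrix over $k$ in the normal form of
Lemma~\ref{lem:normal}. For $\alpha\in k^q$ and a column index $y$ put
\[
A_n(\alpha,y)=\sum_x\alpha_xE_n(x,y),\qquad A(\alpha,y)=A_1(\alpha,y).
\]
Let $e_1,\dots,e_q$ be the standard basis of $V$, and let
\[
v=e_1-e_2,\qquad U'=ke_1+ke_2,\qquad U=ke_3+\cdots+ke_q,\qquad
Z=\{\phi\in U:\langle\one,\phi\rangle=0\}.
\]
We regard $K$, $\check K$ and their transposes as operators on $U$. All
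four have constant column sums, so all four preserve $Z$.

\subsection{The action on one tensor factor}
Put $c=(\lambda^{-1}-\mu^{-1})/q$ and $c'=(\lambda-\mu)/q$.

\begin{lemma}\label{lem:local}
For $\zeta,\eta\in Z$, $\phi\in V$ and every $y$,
\begin{align}
A(v,y)U&\subset U',&
A(\zeta,y)U'&\subset U,\label{eq:swap}\\
A(v,y)\eta&=c\,(\check K^{\tp}\eta)_y\,v,&
A(\zeta,y)v&=c\,v_y\,\check K\zeta,\label{eq:vectors}\\
\langle\eta,A(v,y)\phi\rangle&=c'\,(K^{\tp}\eta)_y\,\langle v,\phi\rangle,&
\langle v,A(\zeta,y)\phi\rangle&=c'\,v_y\,\langle K\zeta,\phi\rangle .
\label{eq:covectors}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:E},
\begin{equation}\label{eq:entry}
\bigl(A(\alpha,y)\phi\bigr)_a
=\frac{h_{ay}}q\sum_bG^\alpha_{ab}\,\frac{\phi_b}{h_{by}},\qquad
G^\alpha_{ab}=\sum_x\alpha_x\frac{h_{bx}}{h_{ax}} .
\end{equation}
We shall also use two consequences of \eqref{eq:normal}, valid for all
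$y$:
\begin{equation}\label{eq:differences}
h_{1y}-h_{2y}=qc'\,v_y,\qquad h_{1y}^{-1}-h_{2y}^{-1}=qc\,v_y .
\end{equation}

First take $\alpha=v$. From \eqref{eq:normal},
\[
G^v_{ab}=0\quad(a,b\geq3),\qquad
G^v_{ab}=qc\,v_a\quad(a\leq2<b),\qquad
G^v_{ab}=qc'\,v_b\quad(b\leq2<a).
\]
The first formula gives $A(v,y)U\subset U'$. For $a\leq2$, the $a$th
coordinate of $A(v,y)\eta$ is
$c\,v_ah_{ay}\sum_{b\geq3}\eta_b/h_{by}$. If $y\leq2$, the sum is
$\langle\one,\eta\rangle=0$. If $y\geq3$, then $h_{ay}=1$ and the sum is
$(\check K^{\tp}\eta)_y$. This proves the left half of
\eqref{eq:vectors}. For $a\geq3$ and arbitrary $\phi$,
\[
\bigl(A(v,y)\phi\bigr)_a=c'\,h_{ay}\bigl(\phi_1/h_{1y}-\phi_2/h_{2y}\bigr).
\]
If $y\leq2$, this does not depend on $a$, so it pairs to zero with
$\eta$. If $y\geq3$, it equals $c'K_{ay}\langle v,\phi\rangle$. This
proves the left half of \eqref{eq:covectors}.

Now take $\alpha=\zeta$. Here
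\[
G^\zeta_{ab}=\langle\one,\zeta\rangle=0\quad(a,b\leq2),\qquad
G^\zeta_{ab}=(\check K\zeta)_a\quad(b\leq2<a),\qquad
G^\zeta_{ab}=(K\zeta)_b\quad(a\leq2<b).
\]
The first formula gives $A(\zeta,y)U'\subset U$. For $a\geq3$,
\eqref{eq:entry} and \eqref{eq:differences} show that the $a$th
coordinate of $A(\zeta,y)v$ is $c\,v_yh_{ay}(\check K\zeta)_a$. In the
same way
\[
\langle v,A(\zeta,y)\phi\rangle
=\frac{h_{1y}-h_{2y}}q\sum_{b\geq3}(K\zeta)_b\frac{\phi_b}{h_{by}}
=c'\,v_y\sum_{b\geq3}(K\zeta)_b\frac{\phi_b}{h_{by}} .
\]
Both expressions vanish unless $y\leq2$, and then $h_{ay}=h_{by}=1$. This
proves the right halves of \eqref{eq:vectors} and \eqref{eq:covectors}.
\end{proof}

Fix $\zeta\in Z$, and define two further vectors of $Z$ by
\[
\zeta^+=c^2\,\check K^{\tp}\check K\zeta,\qquad
\zeta^-=c'^{\,2}K^{\tp}K\zeta .
\]
Let $Z_0=k\,\check K\zeta$ and
$W=\{\phi\in V:\langle v,\phi\rangle=0\}=U\oplus k\one$. In the flag
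\begin{equation}\label{eq:flag}
0\subset Z_0\subset Z\subset U\subset W\subset V
\end{equation}
every successive quotient other than $Z/Z_0$ has dimension at most one.

\begin{lemma}\label{lem:flag}
For all $x,x'$ the operator $L(x,x')=A(\zeta,x')A(v,x)$ preserves the
flag \eqref{eq:flag}. It acts on the successive quotients by the
following scalars:
\[
\begin{array}{ccccc}
Z_0&Z/Z_0&U/Z&W/U&V/W\\\hline
\zeta^+_x\,v_{x'}\rule{0pt}{2.6ex}&0&v_x\,\zeta_{x'}&v_x\,\zeta_{x'}&
\zeta^-_x\,v_{x'}
\end{array}
\]
\end{lemma}
\begin{proof}
For $\eta\in Z$, the two formulas \eqref{eq:vectors} give
\[
L(x,x')\eta=c^2(\check K^{\tp}\eta)_x\,v_{x'}\,\check K\zeta\in Z_0 .
\]
This accounts for $Z/Z_0$, and the choice $\eta=\check K\zeta$ accounts
for $Z_0$. The space $U$ is invariant by \eqref{eq:swap}. From
\eqref{eq:ones} we get
\[
\langle\one,L(x,x')\phi\rangle=v_x\zeta_{x'}\langle\one,\phi\rangle,\qquad
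L(x,x')\one=v_x\zeta_{x'}\one .
\]
The first identity gives the action on $U/Z$. The second gives the
invariance of $W$ and the action on $W/U$. Finally, apply
\eqref{eq:covectors} twice, the second time with $\eta=K\zeta\in Z$:
\[
\langle v,L(x,x')\phi\rangle
=c'v_{x'}\langle K\zeta,A(v,x)\phi\rangle
=\zeta^-_x\,v_{x'}\langle v,\phi\rangle .\qedhere
\]
\end{proof}

\subsection{Counting eigenvalues}
Each scalar in Lemma~\ref{lem:flag} is a product of a coordinate of $v$
and a coordinate of a vector in $Z$. This allows the lemma to be
iterated. For $\zeta\in Z$ and column indices $y,y'$ put
\[
\Theta_n(\zeta;y,y')=A_n(\zeta,y')\,A_n(v,y).
\]

\begin{theorem}\label{thm:count}
For all $n\geq0$, $\zeta\in Z$ and $y,y'$, the operator
$\Theta_n(\zeta;y,y')$ on $V^{\otimes n}$ has at most $4^n$ nonzero
eigenvalues.
\end{theorem}
\begin{proof}
We argue by induction on $n$, simultaneously for all $\zeta,y,y'$. For
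$n=0$ the space is one-dimensional. For $n\geq1$, \eqref{eq:En} gives
\[
\Theta_n(\zeta;y,y')=\sum_{x,x'}L(x,x')\otimes E_{n-1}(x',y')\,E_{n-1}(x,y).
\]
By Lemma~\ref{lem:flag} this operator preserves the flag obtained by
tensoring \eqref{eq:flag} with $V^{\otimes(n-1)}$. The diagonal block
belonging to $Z/Z_0$ is zero. The blocks belonging to $U/Z$ and $W/U$
both equal $\Theta_{n-1}(\zeta;y,y')$. The blocks belonging to $Z_0$ (if
it is nonzero) and to $V/W$ are
\[
A_{n-1}(v,y')\,A_{n-1}(\zeta^\pm,y).
\]
Exchanging the two factors does not change the characteristic polynomial,
and it produces $\Theta_{n-1}(\zeta^\pm;y',y)$. So there are at most four
nonzero blocks, each with at most $4^{n-1}$ nonzero eigenvalues.
\end{proof}

\section{The standard invariant}\label{sec:invariant}
Let $H$ be a Hadamard matrix of order $q>4$ with a reduction $h$ that has
twin rows. Permuting rows and columns does not affect the subfactor. We
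may therefore assume that rows $1,2$ of $h$ are proportional outside
columns $1,2$.

\subsection{Growth of the relative commutants}
\begin{proposition}\label{prop:growth}
For all $n\geq1$ one has $\dim P_n\leq4^n$.
\end{proposition}
\begin{proof}
Form the complex operator $\Theta_n$ of \eqref{eq:theta} from $H$. By
Lemma~\ref{lem:flat} each of its two factors is the identity on $\FF_n$.
Hence its characteristic polynomial $\chi(t)$ is divisible by $(t-1)^r$,
where $r=\dim\FF_n=\dim P_n$. The entries of $\Theta_n$ lie in
$R=R_H[1/q]$, and $(t-1)^r$ is monic, so the division takes place in
$R[t]$.

The homomorphism $R_H\to k$ extends to $R$. It carries the operators
\eqref{eq:E} for $H$ to those for $h$, which are unchanged by the
rescaling in Lemma~\ref{lem:normal}. Thus it carries $\Theta_n$ to
$\Theta_n(e_3-e_4;1,3)$. The characteristic polynomial of the latter
operator is the image of $\chi$, so it is divisible by $(t-1)^r$.
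Theorem~\ref{thm:count} gives $r\leq4^n$.
\end{proof}

\subsection{The second relative commutant}
We use Jones's description of $P_2$ by the components of the profile
graph \cite[Theorem~2.11.15]{J21}.

\begin{lemma}\label{lem:two}
One has $\dim P_2=2$.
\end{lemma}
\begin{proof}
The entries of $T_2$ are
$T_2((a,c),(b,d))=q^{-3}|S(a,b,c,d)|^2$. This matrix is symmetric and
nonnegative, and it fixes $\one\otimes\one$. Join $(a,c)$ to $(b,d)$
whenever $S(a,b,c,d)\neq0$. By Perron--Frobenius, the indicator functions
of the connected components form a basis of $\FF_2$. Since
$S(a,b,a,d)=q\delta_{bd}$, the pairs $(a,a)$ form one component.

Let $b\neq d$ both be at least $3$. Up to a nonzero factor coming from the
rescaling, the image of $S(1,b,2,d)$ in $k$ is
\[
\sum_y\frac{h_{1y}}{h_{2y}}\,\frac{h_{dy}}{h_{by}}
=\sum_y\frac{h_{dy}}{h_{by}}+\Bigl(\frac\lambda\mu-1\Bigr)
 +\Bigl(\frac\mu\lambda-1\Bigr)=-q\neq0 .
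\]
The same holds with $1$ and $2$ exchanged. So $(1,2)$, $(2,1)$ and all
these pairs $(b,d)$ lie in a second component.

Suppose there is a third component $\mathcal C$. Each of its pairs has
exactly one entry in $\{1,2\}$. By \eqref{eq:ones} and
Lemma~\ref{lem:flat}, summing over either variable maps $\FF_2$ into
$\FF_1=\C\one$. Apply this to the indicator function of $\mathcal C$.
Every index then occurs $|\mathcal C|/q$ times as a first entry and
$|\mathcal C|/q$ times as a second entry. Counting the occurrences of $1$
and $2$ gives $|\mathcal C|=4|\mathcal C|/q$, which contradicts $q>4$.
\end{proof}

\subsection{The principal and dual graphs}
The remaining step is that of \cite[Proposition~5.2 and
Lemma~5.3]{BN26a}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
Let $\Gamma$ be the principal graph, with root $*$. The number of closed
walks of length $2n$ at $*$ is $\dim P_n$. If $G\ni*$ is a finite
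connected subgraph with unit Perron vector $\xi$, then
Proposition~\ref{prop:growth} gives
\[
\xi_*^2\,\|G\|^{2n}\leq\dim P_n\leq4^n\qquad(n\geq1).
\]
Hence $\|G\|\leq2$ for all such $G$, and $\|\Gamma\|\leq2$. A finite
principal graph has norm $\sqrt q>2$, so $\Gamma$ is infinite. It is
therefore one of $A_\infty$, $A_{\infty,\infty}$ and $D_\infty$
\cite[Section~1.4]{GHJ89}. As $\dim P_1=1$, the root is a leaf. By
Lemma~\ref{lem:two} its neighbor has degree two. Only $A_\infty$ has such
a leaf.

It follows that $\dim P_n=\Cat_n$, so the inclusion
$\TL_n(\sqrt q)\subset P_n$ is an equality. The algebra $M'\cap M_n$ is
linearly isomorphic to $P_n$ by one-click rotation \cite{J21}. It
therefore also equals its Temperley--Lieb subalgebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:petrescu} with Theorem~\ref{thm:twins}. For a root
of unity the minimal polynomial is monic, so we may take $j=d$.
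\end{proof}

\begin{remark}\label{rem:sharp}
The subfactor of the Fourier matrix of an abelian group has depth two,
and for $q\geq4$ its standard invariant is not Temperley--Lieb. Such
matrices show that the hypotheses of Theorem~\ref{thm:twins} are sharp.
The matrix $F_2\otimes F_2$ has twin rows, so $q=4$ must be excluded. The
matrix $F_6$ has two rows which agree outside three columns, so two
columns cannot be replaced by three. For a prime $p\geq5$, all rows of
$F_p$ agree in characteristic $p$, so the condition $q\neq0$ in $k$ is
needed.
\end{remark}

\section{Algebraic parameters}\label{sec:parameters}
We return to the family \eqref{eq:family}.

\begin{corollary}\label{cor:parameters}
The subfactor of $H(z)$ has standard invariant $\TL(\sqrt7)$ for each of
the following algebraic phases $z$.
\begin{enumerate}
\item $z$ is an algebraic integer, or more generally the leading
coefficient of its minimal polynomial is not divisible by six.
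\item $\operatorname{Re}z$ is rational, with denominator not divisible by
twelve.
\item $z$ is a unit at some prime above two or three, with arbitrary
residue.
\item $z$ lies in a number field which is stable under complex
conjugation and has a prime above two or three fixed by conjugation.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is the case $j=d$ of Theorem~\ref{thm:main}. In (2) we may assume
$z\neq\pm1$. Write $z+\bar z=r/s$ in lowest terms, so that the minimal
polynomial is $st^2-rt+s$. If $6\mid s$, then $r$ is prime to six and
$\operatorname{Re}z$ has denominator $2s$, a multiple of twelve. So (1)
applies. In (3) the minimal polynomial has a nonzero root modulo two or
three. It then has two coefficients prime to that prime, and one of them
is not the middle coefficient. In (4) the valuation $\nu$ at the fixed
prime satisfies $\nu(z)=\nu(\bar z)=-\nu(z)$, so (3) applies.
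\end{proof}

Part (4) covers, for example, all phases in an imaginary quadratic field
in which two and three do not both split.

\begin{remark}
An exceptional phase, if one exists, is algebraic and has nonzero
valuation at every prime above six. At such a prime the operators
$E(x,y)$ are not all integral, and the reduction in
Proposition~\ref{prop:growth} is not available. We have not excluded these
phases. Only finitely many of them can be exceptional in any given degree
\cite[Theorem~6.1]{BN26a}.
\end{remark}

\section{Extensions to other Hadamard matrices}\label{sec:extensions}

\subsection{Petrescu's array}
Petrescu's matrices, and their generalization in \cite{Sz26}, have the
form
\begin{equation}\label{eq:array}
H=\begin{pmatrix}X&Y&T\\Y&X&T\\T^*&T^*&D\end{pmatrix},
\end{equation}
where $X$ and $Y$ are $s\times s$ blocks.

\begin{proposition}\label{prop:array}
Let $H$ be a Hadamard matrix of the form \eqref{eq:array} and of odd
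order $q>4$. Suppose that some row of $X+Y$ has just one nonzero entry,
and that $2$ is not invertible in $R_H$. Then the standard invariant is
$\TL(\sqrt q)$.
\end{proposition}
\begin{proof}
A maximal ideal of $R_H$ containing $2$ gives a reduction of
characteristic two. Let $(X+Y)_{ij}$ be the only nonzero entry in its row.
For $l\neq j$ the entries $X_{il}$ and $Y_{il}=-X_{il}$ have the same
image. So rows $i$ and $s+i$ of the reduction agree outside columns $j$
and $s+j$. Apply Theorem~\ref{thm:twins}.
\end{proof}

\subsection{Orders thirteen and sixteen}
Let $T$ consist of the $s$ nonconstant rows of a dephased Hadamard matrix
of order $s+1$. By Petrescu's equations \cite{Pet97}, stated in
\cite{Sz12}, a matrix \eqref{eq:array} with unimodular entries is Hadamard
of order $3s+1$ if
\begin{equation}\label{eq:petrescu}
\begin{gathered}
DD^*=D^*D=(s-1)I+2J,\qquad DJ=JD,\\
X+Y=-\tfrac1{s+1}TD^*T^*,\qquad (X-Y)(X-Y)^*=(3s+1)I .
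\end{gathered}
\end{equation}
We use two instances of this construction; see also \cite{Sz11}. Let
$\omega=e^{2\pi i/3}$. For $s=4$ take $T$ from the Fourier matrix $F_5$
and put $t=\omega$. For $s=5$ take $T$ from Tao's cube-root matrix of
order six \cite{T04} and put $t=-1$. In both cases $t+\bar t=3-s$. Set
\begin{equation}\label{eq:blocks}
D=J+(t-1)I,\qquad X=I+C,\qquad Y=-\bar tI-C,
\end{equation}
where $C$ has zero diagonal and unimodular off-diagonal entries. Then
$DD^*=(s-1)I+2J$, and $TJ=0$ gives $TD^*T^*=(s+1)(\bar t-1)I$. Thus
\eqref{eq:petrescu} reduces to
\begin{equation}\label{eq:C}
\bigl((1+\bar t)I+2C\bigr)\bigl((1+\bar t)I+2C\bigr)^*=(3s+1)I .
\end{equation}
For $s=4$, solutions are given by $C=(1+\bar\omega)\Lambda C_0\Lambda^*$,
where $C_0$ is a real skew conference matrix of order four. For $s=5$,
they are given by $C=\Lambda C_0\Lambda'$, where $C_0$ is the circulant
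with first row $(0,\omega,\bar\omega,\bar\omega,\omega)$. Here $\Lambda$
and $\Lambda'$ are arbitrary diagonal unitaries.

\begin{theorem}\label{thm:1316}
Let $C$ be any solution of \eqref{eq:C}, and let $R_C$ be the ring
generated by its entries and their conjugates. The matrix given by
\eqref{eq:array} and \eqref{eq:blocks} has standard invariant
\begin{enumerate}
\item $\TL(\sqrt{13})$ if $s=4$ and $10$ is not invertible in $R_C$;
\item $\TL(4)$ if $s=5$ and $3$ is not invertible in $R_C$.
\end{enumerate}
This holds in the two families above whenever the diagonal entries of
$\Lambda,\Lambda'$ are roots of unity, or are algebraically independent.
\end{theorem}
\begin{proof}
The ring $R_H$ is obtained from $R_C$ by adjoining roots of unity. So a
prime $p$ which is not invertible in $R_C$ is not invertible in $R_H$. If
$s=4$ and $p=2$, Proposition~\ref{prop:array} applies, because $X+Y$ is a
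nonzero scalar matrix. In the remaining cases $(s,p)$ is $(4,5)$ or
$(5,3)$. Then $p\nmid3s+1$, and the entries of $T$ are $p$th roots of
unity, so they reduce to $1$ in characteristic $p$. The last $s+1$ rows of
$H$ become $\begin{pmatrix}J&J&J+(t-1)I\end{pmatrix}$, and any two of
them are twins.

For the last assertion, $R_C$ lies in a ring of cyclotomic integers or in
a Laurent polynomial ring over $\Z[\omega]$. No prime is invertible in
such a ring.
\end{proof}

\subsection{Two families of order seventeen}
Sz\"oll\H{o}si constructs two families $A_{17A}^{(4)}$ and
$A_{17B}^{(4)}$ of the form \eqref{eq:array}, depending on phases
$s_1,\dots,s_4$ \cite[Theorems~1 and~2]{Sz26}. We need the following
features of his formulas. The entries of $T$ and $D$ are algebraic
integers; for the second family see \cite[Section~4]{Sz26}. The matrix
$X+Y$ is monomial, and its nonzero entries are algebraic integers. Every
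entry of $X$ and $Y$ is the product of one of these integers, of
$1/\sqrt3$, of a root of unity, and of a Laurent monomial in
$\gamma,s_1,\dots,s_4$. Here $\gamma$ is a phase with
$\gamma+\bar\gamma=(\sqrt{17}-1)/4$.

\begin{theorem}\label{thm:17}
If $s_1,\dots,s_4$ are algebraic integers, for example roots of unity, or
if they are algebraically independent, then both matrices have standard
invariant $\TL(\sqrt{17})$.
\end{theorem}
\begin{proof}
Let $\overline\Z$ be the ring of all algebraic integers. By the above,
\[
R_H\subset R:=\overline\Z\bigl[\tfrac13,\gamma^{\pm1},
s_1^{\pm1},\dots,s_4^{\pm1}\bigr].
\]
The number $u=\gamma+\gamma^{-1}$ is an irrational root of $2u^2+u-2$,
and $\gamma$ is not real. So the minimal polynomial of $\gamma$ is
$2t^4+t^3+2t^2+t+2$, which has the root $1$ modulo two. The resulting
homomorphism $\Z[\gamma^{\pm1}]\to\overline\F_2$ extends to
$\overline\Z[\gamma^{\pm1}]$, and then to
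$\overline\Z[\frac13,\gamma^{\pm1}]$. If the $s_j$ are algebraic integers,
so are their inverses $\bar s_j$, and this last ring is already $R$. If
they are algebraically independent, we extend to $R$ by sending each of
them to $1$. Thus $2$ is not invertible in $R_H$, and
Proposition~\ref{prop:array} applies.
\end{proof}

\subsection{Butson-Hadamard examples}
For matrices of sixth roots of unity, the criterion can be read off from
a single pair of rows.

\begin{corollary}\label{cor:butson}
Let $H$ be a Hadamard matrix of order $q>4$ whose entries are sixth roots
of unity, and let $\xi$ be the entrywise quotient of two distinct rows,
multiplied by any sixth root of unity. The standard invariant is
$\TL(\sqrt q)$ in each of the following cases.
\begin{enumerate}
\item $3\nmid q$, and all but two entries of $\xi$ are cube roots of
unity.
\item $q$ is odd, and all but two entries of $\xi$ are real.
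\end{enumerate}
\end{corollary}
\begin{proof}
Reduce $\Z[w]$ to characteristic three in the first case and to
characteristic two in the second. The two rows become twins.
\end{proof}

Consider Sz\"oll\H{o}si's sixth-root matrix $W_{19}$ \cite{Sz12}. Written
as exponents of $w$, its first and seventh rows are
\[
\begin{array}{cccccc|cccccc|ccccccc}
3&0&1&1&0&0&5&4&3&5&3&2&1&1&3&5&4&3&0\\
5&4&3&5&3&2&3&0&1&1&0&0&1&1&3&5&4&3&0
\end{array}
\]
The exponents have different parity only in columns $5$ and $11$. By
Corollary~\ref{cor:butson}(1), the subfactor of $W_{19}$ has standard
invariant $\TL(\sqrt{19})$.

\end{document}
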